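\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd,enumerate,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\boldsymbol\Lambda}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\DD}{\mathfrak D}
\newcommand{\M}{\mathfrak M}
\newcommand{\gD}{\nabla^{\DD}}
\newcommand{\rD}{r^{\DD}}
\newcommand{\m}{\mathrm m}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\dt}{\Delta t}
\newcommand{\n}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\br}[1]{\left\llbracket #1\right\rrbracket}
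\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Unconditional convergence of a nonlinear DDFV scheme]{Unconditional convergence of a nonlinear free-energy diminishing DDFV scheme, with or without penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear Discrete Duality Finite Volume scheme of Canc\`es, Chainais-Hillairet and Krell for anisotropic drift diffusion equations. Its convergence was known along subsequences, with an added penalization term and a lower bound on the time step. We remove these three restrictions. For a bounded measurable diffusion tensor and any initial density of finite entropy, the weak solution is unique, and the scheme converges to it in $L^1$, uniformly on the whole time half-line. The discrete gradients converge strongly. Without penalization, the primal and dual unknowns solve a cross-diffusion system in the limit, and the main step is to prove that its two components coincide. For smooth positive solutions we also obtain first order error estimates which are uniform in time.
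\end{abstract}

\maketitle

\noindent{\small{\bf Keywords.} Convection diffusion equation, Discrete Duality Finite Volumes, entropy method, Lipschitz truncation, error estimates

\noindent{\bf AMS subjects classification.} 65M08, 65M12, 65M15, 35K20}

\section{Introduction}

\subsection{Motivation}

Solutions of drift diffusion equations stay nonnegative and dissipate a free energy, which drives them to equilibrium. On distorted meshes, or in anisotropic media, standard linear schemes may lose these properties. Canc\`es and Guichard \cite{CG} recovered them by discretizing the flux in the nonlinear form $-u\La\nabla(\log u+V)$. Canc\`es, Chainais-Hillairet and Krell \cite{CCK} carried this idea over to the Discrete Duality Finite Volume (DDFV) method \cite{DO,ABH}. Related nonlinear schemes are studied in \cite{CHLM,Q,QSGB}.

The main theorem of \cite{CCK} states that a subsequence of approximate solutions converges to a weak solution in $L^p(0,T;L^1(\Om))$ for $p<\infty$. It has two technical hypotheses. The time step and the mesh size must satisfy $\dt\ge Ch$. Moreover, as in \cite{ABK,CKM}, the scheme must contain a penalization term, which forces the unknowns of the primal and dual meshes to have the same limit. The accuracy tests of \cite{CCK} satisfy neither hypothesis, since they use $\dt$ of order $h^2$ and no penalization. The uniqueness of the weak solution is left open in \cite[Section 2.5]{CCK}.

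The unpenalized scheme is also the one considered in later work. Canc\`es, Chainais-Hillairet, Herda and Krell \cite{CCHK} proved its exponential decay to the discrete equilibrium, and noted that the penalization appeared to be essential for proving convergence. Krell and Moatti \cite{KM} used it for semiconductor models, with adaptive time steps. To our knowledge, neither the convergence of this scheme nor an error estimate has been established. We prove both here, together with the uniqueness of weak solutions.

The difficulty is that, without penalization, the primal and dual densities have limits $v$ and $w$ which are coupled through the mobility $r=(v+w)/2$. Their difference $z=(v-w)/2$ solves
\[
\partial_t z=\dv(\sqrt r\,Z),
\]
where $Z$ is the weak limit of a product of two oscillating sequences and depends on the meshes. We do not compute $Z$. We show that $Z\cdot\nabla\log(v/w)\ge0$, and that this sign is enough for an $L^1$ estimate of Kato type, which gives $z=0$.

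Several of our tools are borrowed. The sign is obtained with oscillating test functions, in the spirit of Murat and Tartar \cite{MT}; see \cite{EG} for $H$-convergence in the study of finite volume schemes. We make these test functions admissible by the Lipschitz truncation of \cite{AF,DMS}, which was adapted to finite elements in \cite{DKS}. The $L^1$ estimate rests on renormalization \cite{DL}, applied to a function of several densities as in \cite{F}. The passage from weak to strong uniform-in-time convergence follows Droniou and Eymard \cite{DE}. The error estimates use the relative entropy method, for which see \cite{CMS} in a finite volume setting.

\subsection{Presentation of the continuous problem}

Let $\Om\subset\R^2$ be a bounded connected open polygon with Lipschitz boundary and outward normal $\n$. We set $Q_T=\Om\times(0,T)$ for $T\in(0,\infty]$ and consider
\begin{equation}\label{pb}
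\partial_tu+\dv J=0,\quad J=-\La(\nabla u+u\nabla V)\quad\text{in }Q_\infty,\qquad J\cdot\n=0\ \text{ on }\partial\Om,\qquad u(0)=u_0 .
\end{equation}
Let $H(s)=s\log s-s+1$. Our assumptions are those of \cite{CCK}, except that $V$ need not be $C^1$.
\begin{enumerate}
\item[(A1)] $u_0\ge0$, $\mu:=\int_\Om u_0>0$ and $H(u_0)\in L^1(\Om)$.
\item[(A2)] $V$ is Lipschitz continuous on $\overline\Om$, and is normalized so that $V\ge0$.
\item[(A3)] $\La\in L^\infty(\Om)^{2\times2}$ is symmetric and uniformly elliptic.
\end{enumerate}
The free energy and the equilibrium are
\[
\E(f)=\int_\Om (H(f)+Vf),\qquad u_\infty=\mu e^{-V}\Big/\int_\Om e^{-V}.
\]
We shall use the elementary relation
\begin{equation}\label{hell}
(\sqrt a-\sqrt b)^2\le bH(a/b)=H(a)-H(b)-(a-b)\log b\qquad(a\ge0,\ b>0).
\end{equation}
It shows that every $f\ge0$ of mass $\mu$ satisfies
\begin{equation}\label{min}
\E(f)-\E(u_\infty)=\int_\Om u_\infty H(f/u_\infty)\ge\|\sqrt f-\sqrt{u_\infty}\|_{L^2(\Om)}^2 .
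\end{equation}
The following definition is that of \cite{CCK}.

\begin{Def}\label{def}
Let $T<\infty$. A weak solution on $(0,T)$ is a function $u\ge0$ with $H(u)\in L^\infty(0,T;L^1(\Om))$ and $\sqrt u\in L^2(0,T;H^1(\Om))$ such that, for all $\varphi\in C_c^\infty(\overline\Om\times[0,T))$,
\[
\iint_{Q_T}u\,\partial_t\varphi+\int_\Om u_0\varphi(\cdot,0)-\iint_{Q_T}\La(\nabla u+u\nabla V)\cdot\nabla\varphi=0 .
\]
\end{Def}
For such a function we write $Y_u=2\nabla\sqrt u+\sqrt u\,\nabla V$, so that $J=-\sqrt u\,\La Y_u$.

\subsection{Outline of the paper}

Section \ref{s:scheme} describes the scheme and states the results. Section \ref{s:est} gives the discrete estimates. Section \ref{s:uniq} proves a comparison lemma for continuity equations and deduces uniqueness. Convergence is proved in Section \ref{s:conv} and the error estimates in Section \ref{s:err}. The appendix contains the discrete Lipschitz truncation.

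\section{Presentation of the scheme and main results}\label{s:scheme}

\subsection{Meshes and notations}

We use the meshes of \cite{CCK}. The primal mesh $\M$ is a partition of $\Om$ into polygons $K$ with centers $x_K$. Each boundary edge is counted as a degenerate primal cell $L$, with a center $x_L$ on that edge. All these centers are the \emph{primal nodes}. The vertices $x_{K^*}$ of the primal mesh are the \emph{dual nodes}.

An edge $\sigma=K|L=[x_{K^*},x_{L^*}]$ meets the segment $\sigma^*=[x_K,x_L]$ at a point $x_\D$, with an angle $\alpha_\D$. The diamond $\D$ is the quadrilateral with diagonals $\sigma$ and $\sigma^*$. If $\sigma\subset\partial\Om$, it is a triangle and $x_\D=x_L$. The diamonds form a partition $\DD$ of $\Om$.

The diagonals cut each diamond into four triangles (two at the boundary), with vertices of the form $x_K,x_{K^*},x_\D$. These triangles form a conforming triangulation $\mathcal S$ of $\Om$. A cell $K\in\M$ is the union of the triangles with vertex $x_K$, and the dual cell $K^*$ is the union of those with vertex $x_{K^*}$. We denote by $\T$ the pair of primal and dual meshes, by $\m$ lengths and areas, by $d_\D$ the diameter of $\D$, and we set $h=\max_\D d_\D$.

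As in \cite{CCK}, we fix $\theta^\star\ge1$ and require that, for every diamond $\D$ and every nondegenerate cell $M\in\{K,L,K^*,L^*\}$,
\begin{equation}\label{reg}
\frac1{2\sin\alpha_\D}\Big(\frac{\m_\sigma}{\m_{\sigma^*}}+\frac{\m_{\sigma^*}}{\m_\sigma}\Big)\le\theta^\star,\qquad \m_\D\le\theta^\star\m_{\D\cap M}.
\end{equation}
By the first condition, $\sin\alpha_\D\ge1/\theta^\star$ and both diagonals have length comparable to $d_\D$. By the second one, $|x_M-x_\D|$ is comparable to $d_\D$ too. Hence $\mathcal S$ is shape regular. No quasi-uniformity is assumed. There are arbitrarily fine meshes with a common $\theta^\star$: refine a triangulation of $\Om$ uniformly, and take incenters and boundary midpoints as centers.

The letters $C,c$ denote positive constants which may depend on $\Om$, on the data, on $\theta^\star$ and on the parameters $\kappa,\beta$ below, but not otherwise on the discretization. We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$.

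\subsection{Discrete unknowns and discrete operators}

An element $\phi\in\R^\T$ has one value at each primal or dual node. Products and nonlinear functions act nodewise, and $\zeta_\T$ denotes the nodal values of a continuous function $\zeta$. We set
\[
\pi_1\phi=\sum_{K\in\M}\phi_K\one_K,\qquad\pi_2\phi=\sum_{K^*}\phi_{K^*}\one_{K^*},\qquad\pi\phi=\frac{\pi_1\phi+\pi_2\phi}2,\qquad\br{\phi,\psi}=\int_\Om\pi(\phi\psi).
\]
Let $\n_\sigma$ be the unit normal to $\sigma$ pointing out of $K$, and $\n_{\sigma^*}$ the unit normal to $\sigma^*$ pointing out of $K^*$. The following functions are constant on each diamond:
\begin{gather*}
\gD\phi=\frac1{2\m_\D}\Big(\m_\sigma(\phi_L-\phi_K)\n_\sigma+\m_{\sigma^*}(\phi_{L^*}-\phi_{K^*})\n_{\sigma^*}\Big),\\
\rD(\phi)=\tfrac14(\phi_K+\phi_L+\phi_{K^*}+\phi_{L^*}),\qquad|\phi|_\DD=\max(|\phi_K|,|\phi_L|,|\phi_{K^*}|,|\phi_{L^*}|).
\end{gather*}
The gradient is characterized by $\gD\phi\cdot(x_L-x_K)=\phi_L-\phi_K$ and $\gD\phi\cdot(x_{L^*}-x_{K^*})=\phi_{L^*}-\phi_{K^*}$. Therefore, on $\D$,
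\begin{gather}
c\,d_\D|\gD\phi|\le|\phi_K-\phi_L|+|\phi_{K^*}-\phi_{L^*}|\le2d_\D|\gD\phi|,\label{G1}\\
|\phi|_\DD\le|\pi_1\phi|+|\pi_2\phi|+h|\gD\phi|.\label{G2}
\end{gather}
If $\zeta$ is Lipschitz continuous, applying \eqref{G1} to $(\zeta_\T-\zeta(x))\phi$ gives the product rule
\begin{equation}\label{G3}
|\gD(\zeta_\T\phi)-\zeta\,\gD\phi|\le C\|\nabla\zeta\|_\infty|\phi|_\DD .
\end{equation}
Since $\gD$ is exact on affine functions, \eqref{G1} also shows that $\gD\zeta_\T$ is bounded and tends to $\nabla\zeta$ a.e.\ as $h\to0$. The error is $O(h)$ if $\zeta\in W^{2,\infty}(\Om)$.

To separate the two meshes, we introduce the matrices
\[
P_1=\frac{\m_\sigma}{2\m_\D}\,\n_\sigma\otimes(x_L-x_K),\qquad P_2=\frac{\m_{\sigma^*}}{2\m_\D}\,\n_{\sigma^*}\otimes(x_{L^*}-x_{K^*}),\qquad S=P_1-P_2 .
\]
They are bounded by $C$ and $P_1+P_2=I$. The vectors $P_1\gD\phi$ and $P_2\gD\phi$ are the two terms in the definition of $\gD\phi$. In particular, changing the sign of the dual values of $\phi$ turns $\gD\phi$ into $S\gD\phi$.

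Let $F$ be a Lipschitz vector field with $F\cdot\n=0$ on $\partial\Om$. Then $\int_\Om\pi_1\phi\,\dv F=\sum_\D(\phi_K-\phi_L)\int_\sigma F\cdot\n_\sigma$, and similarly on the dual mesh. Comparing the means of $F$ on $\sigma$, $\sigma^*$ and $\D$, we obtain
\begin{equation}\label{Green}
\Big|\frac12\int_\Om\pi_i\phi\,\dv F+\int_\Om F\cdot P_i\gD\phi\Big|\le Ch\|\nabla F\|_\infty\|\gD\phi\|_1,\qquad i=1,2.
\end{equation}
Taking for $\phi$ the nodal values of a linear function, we see that $P_i\wto I/2$, and hence
\begin{equation}\label{Sweak}
S\wto0\quad\text{weakly-$*$ in $L^\infty(\Om)$ as }h\to0 .
\end{equation}

\subsection{The nonlinear DDFV scheme}

Let $0=t^0<t^1<\cdots$ tend to infinity, and set $\dt_n=t^n-t^{n-1}$ and $\dt=\sup_n\dt_n$. Fix $\kappa\ge0$ and $\beta\in(0,2)$. The penalization form is
\[
\cP(\phi,\psi)=\frac1{2h^\beta}\int_\Om(\pi_1\phi-\pi_2\phi)(\pi_1\psi-\pi_2\psi).
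\]
The vector $u_\T^0$ consists of the means of $u_0$ on the nondegenerate cells; its values on boundary edges play no role. For $n\ge1$ one seeks $u_\T^n\in(0,\infty)^\T$ such that, with $g_\T^n=\log u_\T^n+V_\T$,
\begin{equation}\label{scheme}
\br{\frac{u_\T^n-u_\T^{n-1}}{\dt_n},\psi}+\int_\Om\rD(u_\T^n)\,\La\gD g_\T^n\cdot\gD\psi+\kappa\,\cP(g_\T^n,\psi)=0\qquad\forall\psi\in\R^\T .
\end{equation}
For $\kappa>0$ and constant steps this is the scheme of \cite{CCK}. Indeed, only the means of $\La$ on the diamonds enter the integral. A positive solution exists for every $\kappa\ge0$ (Proposition \ref{exist}), and our results apply to any such solution.

We set $u_\T(0)=u_\T^0$ and $u_\T(t)=u_\T^n$ for $t\in(t^{n-1},t^n]$. We define $g_\T(t)$ in the same way for $t>0$, and put
\[
Y_\T=\sqrt{\rD(u_\T)}\,\gD g_\T,\qquad\E_\T(t)=\br{H(u_\T(t))+V_\T u_\T(t),1}.
\]

\subsection{Main results}

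Assumptions (A1)--(A3) and \eqref{reg} are in force throughout.

\begin{thm}[Uniqueness]\label{T1}
For each $T<\infty$ there is exactly one weak solution on $(0,T)$. The resulting global solution $u$ belongs to $C([0,\infty);L^1(\Om))$ and satisfies
\begin{equation}\label{EE}
\E(u(t))+\iint_{Q_t}\La Y_u\cdot Y_u=\E(u_0)\qquad\forall t\ge0.
\end{equation}
As $t\to\infty$, $u(t)\to u_\infty$ in $L^1(\Om)$ and $\E(u(t))\to\E(u_\infty)$.
\end{thm}

For a sequence of discretizations $\T_m$, we abbreviate $u_{\T_m}$, $g_{\T_m}$, $Y_{\T_m}$, $\E_{\T_m}$ and $\rD(u_{\T_m})$ to $u_m$, $g_m$, $Y_m$, $\E_m$ and $r_m$.

\begin{thm}[Unconditional convergence]\label{T2}
Let $\kappa\ge0$. Consider any sequence of discretizations along which $h\to0$ and $\dt\to0$. Then the whole sequence converges to the weak solution:
\begin{gather}
\sup_{t\ge0}\Big(\|\pi_1u_m(t)-u(t)\|_1+\|\pi_2u_m(t)-u(t)\|_1+|\E_m(t)-\E(u(t))|\Big)\to0,\label{c1}\\
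Y_m\to Y_u\quad\text{strongly in }L^2(Q_\infty)^2.\label{c2}
\end{gather}
Moreover, for every $T<\infty$,
\begin{equation}\label{c3}
\gD\sqrt{u_m}\to\nabla\sqrt u\ \text{ in }L^2(Q_T)^2,\qquad-r_m\La\gD g_m\to J\ \text{ in }L^1(Q_T)^2 .
\end{equation}
\end{thm}

For smooth solutions the convergence has a rate. The case $T=\infty$ is allowed in the next statement.

\begin{thm}[Error estimates]\label{T3}
Let $\kappa=0$ and $T\in(0,\infty]$. Assume that $\La\in W^{1,\infty}(\Om)^{2\times2}$, $V\in W^{2,\infty}(\Om)$, $u\in W^{2,\infty}(Q_T)$ and $\inf_{Q_T}u>0$. There are $C,\varepsilon_0>0$, depending only on $\Om$, $\La$, $V$, $u$, $T$ and $\theta^\star$, with the following property. If $h+\dt\le\varepsilon_0$, then for all $n$ with $t^n\le T$ and for $i=1,2$,
\begin{align*}
\sup_{0\le t\le t^n}\big\|\sqrt{\pi_iu_\T(t)}-\sqrt{u(t)}\big\|_2&\le C(h+\dt),\\
\big\|\gD\sqrt{u_\T}-\nabla\sqrt u\big\|_{L^2(Q_{t^n})}&\le C\sqrt{1+t^n}\,(h+\dt).
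\end{align*}
\end{thm}

\begin{rem}
The first estimate gives the same bound for $\|\pi_iu_\T(t)-u(t)\|_1$. In these norms, order one is the best possible for piecewise constant approximations. We do not prove the superconvergence observed numerically in \cite{CCK}, and we obtain no rate under (A1)--(A3) alone.
\end{rem}

\section{Discrete estimates and existence of a solution to the scheme}\label{s:est}

\subsection{A priori estimates}

We start with substitutes for the chain rule.

\begin{lem}\label{pos}
Let $a\in(0,\infty)^\T$ and $X(a)=\sqrt{\rD(a)}\,\gD\log a$. On each diamond,
\begin{equation}\label{mvt}
2\gD\sqrt a=(\alpha_1P_1+\alpha_2P_2)\gD\log a,\qquad\gD a=(b_1P_1+b_2P_2)\gD\log a,
\end{equation}
with positive numbers such that $\alpha_1^2,b_1$ lie between $a_K$ and $a_L$, and $\alpha_2^2,b_2$ lie between $a_{K^*}$ and $a_{L^*}$. Furthermore, a.e.\ in $\Om$,
\begin{equation}\label{posest}
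|\gD\sqrt a|\le C|X(a)|,\quad|\gD a|\le C\sqrt{\rD(a)}\,|X(a)|,\quad\big|\sqrt{\rD(a)}-\sqrt{\pi a}\big|\le Ch|X(a)| .
\end{equation}
\end{lem}

\begin{proof}
The mean value theorem gives \eqref{mvt}. Since $|a|_\DD\le4\rD(a)$, the first two bounds follow. On $\D\cap K\cap K^*$, the numbers $2\sqrt{\rD(a)}$ and $2\sqrt{\pi a}$ are the Euclidean norms of $(\sqrt{a_K},\sqrt{a_L},\sqrt{a_{K^*}},\sqrt{a_{L^*}})$ and $(\sqrt{a_K},\sqrt{a_K},\sqrt{a_{K^*}},\sqrt{a_{K^*}})$. By \eqref{G1} they differ by at most $2h|\gD\sqrt a|$.
\end{proof}

The mass and energy estimates below come from \cite{CCK}. The pointwise bound \eqref{ptw} replaces the trace inequality used there, and allows us to drop the lower bound on $\dt$.

\begin{prop}\label{apriori}
A solution of \eqref{scheme} satisfies $\int_\Om\pi u_\T(t)=\mu$ for all $t$. If $\kappa=0$, then also $\int_\Om\pi_iu_\T(t)=\mu$ for $i=1,2$. The function $\E_\T$ is nonnegative and nonincreasing, and
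\begin{equation}\label{dE}
\E_\T(t)+\iint_{Q_t}\La Y_\T\cdot Y_\T+\kappa\int_0^t\cP(g_\T,g_\T)\le\E_\T(0)\le\E(u_0)+Ch .
\end{equation}
There is $h_0>0$ such that, for $h\le h_0$ and a.e.\ in $Q_\infty$,
\begin{equation}\label{ptw}
\sqrt{\rD(u_\T)}\le2\sqrt{\pi u_\T}+Ch|Y_\T|,\qquad|X(u_\T)|\le C\big(|Y_\T|+\sqrt{\pi u_\T}\big).
\end{equation}
\end{prop}

\begin{proof}
For the mass, take $\psi=1$ in \eqref{scheme}, or the indicator of the primal or dual nodes if $\kappa=0$. For the energy, take $\psi=g_\T^n$ and use that $\E_\T(t^n)-\E_\T(t^{n-1})\le\br{u_\T^n-u_\T^{n-1},g_\T^n}$ by convexity. Jensen's inequality gives the bound on $\E_\T(0)$.

Next, $|X(u_\T)|\le|Y_\T|+C\sqrt{\rD(u_\T)}$ because $\gD V_\T$ is bounded. Insert this in the last inequality of \eqref{posest}. For small $h$ the term $Ch\sqrt{\rD(u_\T)}$ is absorbed, and \eqref{ptw} follows.
\end{proof}

Let $\|f\|_*=\sup\{\int_\Om f\varphi:\|\varphi\|_{W^{1,\infty}(\Om)}\le1\}$.

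\begin{lem}\label{time}
For $h\le h_0$ and $0\le s\le t$,
\[
\|\pi u_\T(t)-\pi u_\T(s)\|_*\le C\big(h+\sqrt{t-s+\dt}\big).
\]
If $\kappa=0$, the same estimate holds for $\pi_1u_\T$ and for $\pi_2u_\T$.
\end{lem}

\begin{proof}
Let $u_\T(s)=u_\T^n$ and $u_\T(t)=u_\T^{n'}$, so that $t^{n'}-t^n\le t-s+\dt$. Let $\|\varphi\|_{W^{1,\infty}}\le1$. Take $\psi=\varphi_\T$ in \eqref{scheme} and sum over the steps $n+1,\dots,n'$. Since $|\pi_i\varphi_\T-\varphi|\le Ch$, we find
\[
\Big|\int_\Om(\pi u_\T(t)-\pi u_\T(s))\varphi\Big|\le Ch+\int_{t^n}^{t^{n'}}\Big(C\big\|\sqrt{\rD(u_\T)}\big\|_2\|Y_\T\|_2+\kappa|\cP(g_\T,\varphi_\T)|\Big).
\]
By \eqref{ptw}, the first term of the integrand is at most $C(\|Y_\T\|_2+h\|Y_\T\|_2^2)$. For the second one,
\begin{equation}\label{pen}
|\cP(g_\T,\varphi_\T)|\le Ch^{1-\beta/2}\,\cP(g_\T,g_\T)^{1/2}.
\end{equation}
We conclude by \eqref{dE} and the Cauchy--Schwarz inequality. If $\kappa=0$, we may replace the primal or the dual values of $\psi$ by zero.
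\end{proof}

\subsection{Existence of a solution to the scheme}

We include a short proof covering all $\kappa\ge0$. The propagation of bounds from cell to cell is as in \cite{CG,CCK}.

\begin{prop}\label{exist}
For every $n\ge1$, system \eqref{scheme} has a solution in $(0,\infty)^\T$.
\end{prop}

\begin{proof}
In this proof the bounds depend on the discretization. Put $u_\T^n=e^{g-V_\T}$ and write the left side of \eqref{scheme} as $\mathcal F(g)\cdot\psi$, with $\mathcal F:\R^\T\to\R^\T$ continuous. By Brouwer's theorem, $\mathcal F$ has a zero if the set $\{g:\mathcal F(g)\cdot g\le0\}$ is bounded.

For each nondegenerate cell $M$, the function $s\mapsto(e^{s-V_M}-u_M^{n-1})s$ is bounded below. It tends to $+\infty$ as $|s|\to\infty$ if $u_M^{n-1}>0$, which holds for at least one primal and one dual cell. So on the set in question, $g$ is bounded at these two nodes, and $\int_\Om\rD(e^{g-V_\T})|\gD g|^2$ is bounded. If $g$ is bounded at a node, then $\rD(e^{g-V_\T})$ is bounded away from zero on the diamonds containing that node. Hence $g$ is bounded at the neighboring nodes of the same type. The primal and dual graphs are connected, so $g$ is bounded.
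\end{proof}

\section{Uniqueness of the weak solution}\label{s:uniq}

\subsection{A comparison lemma}

Fix $T<\infty$. We say that $a$ \emph{solves the continuity equation with flux} $J\in L^1(Q_T)^2$ if $a:[0,T]\to L^1(\Om)$ is weakly continuous and
\begin{equation}\label{CE}
\int_\Om(a(t)-a(0))\varphi=\iint_{Q_t}J\cdot\nabla\varphi\qquad\text{for all $t\in[0,T]$ and all Lipschitz $\varphi$.}
\end{equation}
A weak solution is equi-integrable in space, uniformly in time. It therefore has a representative with this property and with $u(0)=u_0$, which we always use.

\begin{lem}\label{chain}
Let $N\in\{1,2\}$. For $1\le i\le N$, let $a_i\ge0$ solve the continuity equation with flux $J_i$, and let $\sqrt{a_i}\in L^2(0,T;H^1(\Om))$. Set $\varrho=\sum_ia_i$ and assume that $|J_i|\le q\sqrt\varrho$ with $q\in L^2(Q_T)$. Let $F\in C^2([0,\infty)^N)$ have bounded gradient and satisfy $|D^2F(y)|\le C/(1+|y|)$. Then, with $a=(a_i)_i$ and for all $t\in[0,T]$,
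\[
\int_\Om F(a(t))-\int_\Om F(a(0))=\iint_{Q_t}\sum_{i,j}\partial_{ij}F(a)\,J_i\cdot\nabla a_j .
\]
\end{lem}

\begin{proof}
By a partition of unity, it suffices to prove that
\begin{equation}\label{loc}
\int_\Om\eta\big(F(a(t))-F(a(0))\big)=\iint_{Q_t}\Big(\eta\sum_{i,j}\partial_{ij}F(a)J_i\cdot\nabla a_j+\sum_i\partial_iF(a)J_i\cdot\nabla\eta\Big)
\end{equation}
for Lipschitz functions $\eta$ with small support.

Suppose first that $\eta$ has compact support in $\Om$, and let the superscript $\delta$ denote mollification in space. On the support of $\eta$, $a_i^\delta$ is smooth in $x$, absolutely continuous in $t$, and $\partial_ta_i^\delta+\dv J_i^\delta=0$. So \eqref{loc} holds for $(a^\delta,J^\delta)$. Since $\nabla a_j=2\sqrt{a_j}\,\nabla\sqrt{a_j}$, the Cauchy--Schwarz inequality gives
\[
|J_i^\delta|^2\le\varrho^\delta\,(q^2)^\delta,\qquad|\nabla a_j^\delta|^2\le4\varrho^\delta\,(|\nabla\sqrt{a_j}|^2)^\delta .
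\]
Thus $|\partial_{ij}F(a^\delta)J_i^\delta\cdot\nabla a_j^\delta|\le C(q^2+|\nabla\sqrt{a_j}|^2)^\delta$, and this majorant converges in $L^1$. We may let $\delta\to0$ in this term by generalized dominated convergence. The other terms converge because $\nabla F$ is bounded.

Near a boundary point, after a rotation, $\Om$ is the region above a Lipschitz graph $x_2=f(x_1)$. The map $\Theta(x)=(x_1,x_2-f(x_1))$ is bi-Lipschitz and has Jacobian one. Replacing $(a_i,J_i)$ by $(a_i,D\Theta\,J_i)\circ\Theta^{-1}$ preserves the assumptions and the form of \eqref{CE} and \eqref{loc}. We may thus suppose that the boundary is flat. Extend $a_i$, $q$, $\eta$ and the tangential component of $J_i$ evenly, and the normal component oddly. The extended functions satisfy \eqref{CE} across the boundary, and the interior case applies.
\end{proof}

The next lemma is used twice: to compare two weak solutions, and to compare the primal and dual limits of the scheme.

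\begin{lem}\label{comp}
Let $v,w\ge0$ with $\sqrt v,\sqrt w\in L^2(0,T;H^1(\Om))$. Suppose that $r=(v+w)/2$ and $z=(v-w)/2$ solve the continuity equation with fluxes $-\sqrt r\,A$ and $-\sqrt r\,Z$, where $A,Z\in L^2(Q_T)^2$, and that $z(0)=0$. On $\{r>0\}$ define
\begin{equation}\label{Sigma}
s=\frac zr,\qquad\Sigma=\frac{\nabla z-s\nabla r}{\sqrt r}=\frac{w\nabla v-v\nabla w}{2r^{3/2}} .
\end{equation}
If $Z\cdot\Sigma\ge-q|s||\Sigma|$ a.e.\ on $\{r>0\}$ for some nonnegative $q\in L^2(Q_T)$, then $v=w$.
\end{lem}

\begin{proof}
Let $f$ be smooth and convex with $f(0)=0$. For $\delta>0$, put $s_\delta=z/(r+\delta)\in(-1,1)$ and $F=(r+\delta)f(s_\delta)$. As a function of $(v,w)$, $F$ satisfies the assumptions of Lemma \ref{chain}. Since $\partial_zF=f'(s_\delta)$ and $\partial_rF=f(s_\delta)-s_\delta f'(s_\delta)$, we obtain
\[
\int_\Om\big((r+\delta)f(s_\delta)\big)(t)=-\iint_{Q_t}f''(s_\delta)\,(Z-s_\delta A)\cdot\sqrt r\,\nabla s_\delta .
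\]
The field $\sqrt r\,\nabla s_\delta=\frac{\sqrt r}{r+\delta}(\nabla z-s_\delta\nabla r)$ is bounded by $C(|\nabla\sqrt v|+|\nabla\sqrt w|)$. It vanishes where $r=0$, and tends to $\Sigma$ elsewhere as $\delta\to0$. Hence $\Sigma\in L^2$ and
\[
\int_{\{r(t)>0\}}(rf(s))(t)\le\iint_{Q_t\cap\{r>0\}}|s|f''(s)\,(q+|A|)\,|\Sigma| .
\]
Choose $f(s)=\sqrt{s^2+\epsilon^2}-\epsilon$. Then $|s|f''(s)\le1$, and $|s|f''(s)\to0$ for every $s$ as $\epsilon\to0$. By dominated convergence, $\int_\Om|z(t)|\le0$.
\end{proof}

\subsection{Uniqueness and energy equality}

We also need the following form of the fact that a strictly convex functional turns weak convergence into strong convergence.

\begin{lem}\label{visintin}
Let $f_m,f_m^*,f\ge0$. Suppose that $(f_m+f_m^*)/2\wto f$ in $L^1(\Om)$ and
\[
\limsup_m\frac12\int_\Om(H(f_m)+H(f_m^*))\le\int_\Om H(f)<\infty .
\]
Then $f_m\to f$ and $f_m^*\to f$ in $L^1(\Om)$, and $\frac12\int_\Om(H(f_m)+H(f_m^*))\to\int_\Om H(f)$.
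\end{lem}

\begin{proof}
The last assertion follows from convexity and weak lower semicontinuity. Let $b_k=\min(\max(f,1/k),k)$. As $\log b_k$ is bounded, \eqref{hell} gives
\[
\limsup_m\frac12\Big(\|\sqrt{f_m}-\sqrt{b_k}\|_2^2+\|\sqrt{f_m^*}-\sqrt{b_k}\|_2^2\Big)\le\int_\Om b_kH(f/b_k)\le\frac{\m_\Om}k+\int_{\{f>k\}}H(f).
\]
Letting $k\to\infty$, we see that both square roots tend to $\sqrt f$ in $L^2(\Om)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
A global weak solution is constructed in Section \ref{ss:id}, without using the present theorem. For $V\in C^1(\overline\Om)$, existence is also given by \cite{CCK}.

Let $v,w$ be two weak solutions on $(0,T)$. By linearity, we are in the setting of Lemma \ref{comp}, with $A=\La(\nabla r+r\nabla V)/\sqrt r$ and $Z=\La(\nabla z+z\nabla V)/\sqrt r$ on $\{r>0\}$, and $A=Z=0$ elsewhere. Since $Z=\La\Sigma+sA$, the lemma applies with $q=|A|$. Thus $v=w$.

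Let $\vartheta_k\ge0$ be continuous, compactly supported in $(0,\infty)$, and increase to $1$. Define $F_k$ by $F_k''(y)=\vartheta_k(y)/y$ and $F_k(1)=F_k'(1)=0$, so that $F_k$ increases to $H$. Apply Lemma \ref{chain} to $u$ and $F_k$, and let $k\to\infty$. This gives
\[
\int_\Om H(u(t))=\int_\Om H(u_0)-\iint_{Q_t}\La Y_u\cdot2\nabla\sqrt u .
\]
Adding \eqref{CE} with $\varphi=V$ proves \eqref{EE}. In particular $t\mapsto\int_\Om H(u(t))$ is continuous, so $u$ is strongly continuous by Lemma \ref{visintin}.

Finally, $Y_u=2e^{-V/2}\nabla(\sqrt u\,e^{V/2})$ belongs to $L^2(Q_\infty)^2$, so $\|Y_u(t_j)\|_2\to0$ for some $t_j\to\infty$. By Poincar\'e's inequality and conservation of mass, $\sqrt{u(t_j)}\to\sqrt{u_\infty}$ in $H^1(\Om)$, hence in $L^4(\Om)$. The nonincreasing function $\E(u(t))$ therefore tends to $\E(u_\infty)$. By \eqref{min}, $u(t)\to u_\infty$ in $L^1(\Om)$.
\end{proof}

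\section{Convergence with respect to the discretization parameters}\label{s:conv}

We consider a sequence as in Theorem \ref{T2}, with $h\le h_0$. The matrix $S$ of the mesh $\T_m$ is denoted by $S_m$. The index $m$ is omitted from $h$, $\dt$ and the other mesh operators.

\subsection{Compactness of the approximate solutions}

\begin{prop}\label{compact}
There are a subsequence, functions $v,w\ge0$ and fields $Y,Z\in L^2(Q_\infty)^2$ with the following properties, where $r=(v+w)/2$, $z=(v-w)/2$, and $T<\infty$ is arbitrary.
\begin{enumerate}[(i)]
\item $Y_m\wto Y$ and $S_m^{\top}\La Y_m\wto Z$ in $L^2(Q_\infty)^2$.
\item $\pi_1u_m\to v$ and $\pi_2u_m\to w$ in $L^1(Q_T)$, and $\sqrt{r_m}\to\sqrt r$ in $L^2(Q_T)$.
\item $\pi u_m(t_m)\wto r(t)$ in $L^1(\Om)$ whenever $t_m\to t<\infty$.
\item $\gD\sqrt{u_m}$ is bounded in $L^2(Q_T)^2$, $\sqrt v$ and $\sqrt w$ belong to $L^2(0,T;H^1(\Om))$, and $H(r)\in L^\infty(0,T;L^1(\Om))$.
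\item $r$ solves the continuity equation with flux $-\sqrt r\,\La Y$, and $r(0)=u_0$.
\item If $\kappa>0$, then $z=0$. If $\kappa=0$, then $z$ solves the continuity equation with flux $-\sqrt r\,Z$, and $z(0)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Point (i) follows from \eqref{dE}. By \eqref{posest} and \eqref{ptw}, $\sqrt{r_m}$ and $\gD\sqrt{u_m}$ are bounded in $L^2(Q_T)$, $\gD u_m$ is bounded in $L^1(Q_T)$, and $\sqrt{r_m}-\sqrt{\pi u_m}\to0$ in $L^2(Q_T)$.

Let $f_m=\pi u_m$. By \eqref{dE}, $f_m(t)$ stays in a set $\{f\ge0:\int_\Om H(f)\le C\}$. This set is weakly compact in $L^1(\Om)$, and $\|\cdot\|_*$ metrizes its weak topology. By Lemma \ref{time} and the Arzel\`a--Ascoli argument, a subsequence converges for $\|\cdot\|_*$, locally uniformly in time, to a weakly continuous function $r$ with values in this set. We have $r(0)=u_0$, and (iii) holds.

By \eqref{G1}, the total variation of $\pi_iu_m(t)$ is at most $C\|\gD u_m(t)\|_1$. So $f_m$ is bounded in $L^1(0,T;BV(\Om))$. Since $BV(\Om)$ embeds compactly in $L^1(\Om)$, for each $\epsilon>0$ we have $\|f\|_1\le\epsilon\|f\|_{BV}+C_\epsilon\|f\|_*$. Applied to $f_m-f_{m'}$, this shows that $f_m\to r$ in $L^1(Q_T)$.

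If $\kappa=0$, the same argument applies to $\pi_1u_m$ and to $\pi_2u_m$. It produces weakly continuous limits $v,w$ with $v(0)=w(0)=u_0$. If $\kappa>0$, then \eqref{dE} shows that $\log\pi_1u_m-\log\pi_2u_m\to0$ in $L^2(Q_T)$. Since $|a-b|\le(a+b)\min(1,|\log a-\log b|)$, we get $\pi_1u_m-\pi_2u_m\to0$ in $L^1(Q_T)$, and we set $v=w=r$. This proves (ii). Applying \eqref{Green} to $\sqrt{u_m}$ completes the proof of (iv).

Let $\varphi\in C_c^\infty(\overline\Om\times[0,\infty))$. Test step $n$ of \eqref{scheme} with $\dt_n\varphi(\cdot,t^{n-1})_\T$ and sum over $n$. The time term is
\begin{equation}\label{sbp}
-\br{u_m(0),\varphi(\cdot,0)_\T}-\int_0^\infty\br{u_m(t),\partial_t\varphi(\cdot,t)_\T}dt .
\end{equation}
The flux $r_m\La\gD g_m=\sqrt{r_m}\,\La Y_m$ converges weakly in $L^1(Q_T)^2$ to $\sqrt r\,\La Y$, and the discrete gradient of the test function converges uniformly to $\nabla\varphi$. The penalization term tends to zero by \eqref{pen} and \eqref{dE}. This gives (v).

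If $\kappa=0$, repeat the computation after changing the sign of the dual values of the test function. Its gradient is multiplied by $S_m$, and $r$ is replaced by $z$ in the limit of the time term. This gives (vi).
\end{proof}

From now on we work with this subsequence. We record a consequence of (ii), (iv) and \eqref{G1}:
\begin{equation}\label{nodal}
\text{the nodal values $(u_K,u_L,u_{K^*},u_{L^*})$ of $u_m$ tend to $(v,v,w,w)$ in measure on $Q_T$.}
\end{equation}
Here $K,L,K^*,L^*$ refer to the diamond containing the current point.

\subsection{Equality of the primal and dual limits}

Fix $T<\infty$. On $\{vw>0\}$ set
\[
G=\frac12\Big(\frac{\nabla v}v+\frac{\nabla w}w\Big)+\nabla V,\qquad\xi=\frac12\Big(\frac{\nabla v}v-\frac{\nabla w}w\Big).
\]
This set is exhausted by the sets $\cU_k=\{(x,t)\in Q_T:1/k<v<k,\ 1/k<w<k\}$, on which $G$ and $\xi$ are square integrable. We first describe the oscillations of $Y_m$.

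\begin{lem}\label{struct}
We have $Y=\sqrt r\,G$ a.e.\ on $\{vw>0\}$. For each $k$ there are $\chi_m\in L^2(0,T;\R^{\T_m})$ such that $\gD\chi_m$ is bounded in $L^2(Q_T)^2$, $|\chi_m|_\DD\to0$ in $L^2(Q_T)$, and
\begin{equation}\label{osc}
\frac{Y_m-Y}{\sqrt r}-S_m\xi-\gD\chi_m\to0\quad\text{in }L^1(\cU_k)^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $\ell(a)=\log\min(\max(a,1/k),k)$. This is a Lipschitz function of $\sqrt a$. Hence $\gD\ell(u_m)$ is bounded in $L^2(Q_T)^2$, and $\Phi=(\ell(v),\ell(w))$ belongs to $L^2(0,T;H^1(\Om))^2$. With the interpolation operator $\cI$ of Lemma \ref{lift}, put
\[
\chi_m(t)=\ell(u_m(t))-\cI\Phi(t).
\]
By that lemma, $\gD\chi_m$ is bounded in $L^2(Q_T)^2$ and $\pi_i\chi_m\to0$ in $L^2(Q_T)$. Then $|\chi_m|_\DD\to0$ in $L^2(Q_T)$ by \eqref{G2}, and $\gD\chi_m\wto0$ by \eqref{Green}. The same lemma gives
\[
\gD\ell(u_m)-\gD\chi_m-\nabla\frac{\ell(v)+\ell(w)}2-S_m\nabla\frac{\ell(v)-\ell(w)}2\to0\quad\text{in }L^2(Q_T)^2 .
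\]
By \eqref{nodal}, the equality $Y_m=\sqrt{r_m}\,(\gD\ell(u_m)+\gD V_\T)$ holds on $\cU_k$ outside a set whose measure tends to zero. Also $r_m/r\to1$ in measure on $\cU_k$. It follows that
\[
Y_m/\sqrt r-G-S_m\xi-\gD\chi_m\to0\quad\text{in measure on }\cU_k .
\]
This sequence is bounded in $L^2(\cU_k)^2$, so it tends to zero in $L^1(\cU_k)^2$. Taking weak limits and using \eqref{Sweak}, we find $Y=\sqrt r\,G$ on $\cU_k$, and \eqref{osc} follows.
\end{proof}

We call a time-independent sequence $\phi_m\in\R^{\T_m}$ \emph{admissible} if $\|\gD\phi_m\|_\infty$ is bounded and $\max_M|\phi_{m,M}|\to0$. The scheme makes the oscillations of $Y_m$ orthogonal to the gradients of such sequences.

\begin{lem}\label{orth}
Let $\kappa=0$. If $(\phi_m)$ is admissible, then $\La(Y_m-Y)\cdot\gD\phi_m\wto0$ in $L^2(Q_T\cap\{r>0\})$.
\end{lem}

\begin{proof}
Let $\varphi\in C_c^\infty(\overline\Om\times[0,T))$. Test step $n$ of \eqref{scheme} with $\dt_n\varphi(\cdot,t^{n-1})_\T\,\phi_m$ and sum over $n$. After summation by parts as in \eqref{sbp}, the time term is $O(\max_M|\phi_{m,M}|)$. By \eqref{G3}, the discrete gradient of $\varphi(\cdot,t^{n-1})_\T\,\phi_m$ differs from $\varphi\,\gD\phi_m$ by a term which tends to zero uniformly. Therefore
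\[
\iint_{Q_T}\varphi\sqrt{r_m}\,\La Y_m\cdot\gD\phi_m\to0 .
\]
The sequence $\La Y_m\cdot\gD\phi_m$ is bounded in $L^2(Q_T)$, and $\sqrt{r_m}\to\sqrt r$ strongly in $L^2(Q_T)$. So each of its weak limit points vanishes on $\{r>0\}$. Finally $\gD\phi_m\wto0$ weakly-$*$ by \eqref{Green}, which takes care of $\La Y\cdot\gD\phi_m$.
\end{proof}

If $\chi_m$ were admissible, the two lemmas would identify $r^{-1/2}Z\cdot\xi$ with the limit of the nonnegative quantity $r^{-1}\La(Y_m-Y)\cdot(Y_m-Y)$. However, $\chi_m$ depends on time and its gradient is unbounded. We deal with the first obstacle by averaging in time and with the second one by truncation.

\begin{prop}\label{sign}
If $\kappa=0$, then $Z\cdot\xi\ge0$ a.e.\ on $\{vw>0\}$.
\end{prop}

\begin{proof}
Fix $k$ and an interval $I\subset(0,T)$. Let $\zeta$ be the indicator function of $\cU_k\cap(\Om\times I)$, and define functions of $x$ by
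\[
W_m=\int_0^T\zeta\,\frac{Y_m-Y}{\sqrt r}\,dt,\qquad\bar\xi=\int_0^T\zeta\,\xi\,dt,\qquad\bar Z=\int_0^T\zeta\,\frac Z{\sqrt r}\,dt .
\]
They belong to $L^2(\Om)^2$. Recall that $\La$ and $S_m$ do not depend on time. By Proposition \ref{compact}(i), \eqref{Sweak} and Lemma \ref{orth},
\begin{equation}\label{lim}
\int_B\La W_m\cdot(S_m\bar\xi+\gD\phi_m)\to\int_B\bar Z\cdot\bar\xi
\end{equation}
for every measurable $B\subset\Om$ and every admissible sequence $(\phi_m)$.

\smallskip\noindent\emph{Step 1: averaging.}
Choose $\zeta_j\in C^\infty(\overline{Q_T})$ with $0\le\zeta_j\le1$ and $\zeta_j\to\zeta$ in $L^2(Q_T)$. Let $j(m)\to\infty$ so slowly that $\|\nabla\zeta_{j(m)}\|_{L^\infty(Q_T)}\,\||\chi_m|_\DD\|_{L^2(Q_T)}\to0$. Set
\[
\bar\chi_m=\int_0^T\zeta_{j(m)}(\cdot,t)_\T\,\chi_m(t)\,dt\in\R^{\T_m}.
\]
Then $|\bar\chi_m|_\DD\to0$ in $L^2(\Om)$. By \eqref{G3},
\[
\gD\bar\chi_m-\int_0^T\zeta_{j(m)}\gD\chi_m\,dt\to0\quad\text{in }L^2(\Om)^2,
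\]
so $\gD\bar\chi_m$ is bounded in $L^2(\Om)^2$. Since $(\zeta_{j(m)}-\zeta)\gD\chi_m\to0$ in $L^1(Q_T)^2$, we deduce from \eqref{osc} that
\begin{equation}\label{oscbar}
W_m-S_m\bar\xi-\gD\bar\chi_m\to0\quad\text{in }L^1(\Om)^2 .
\end{equation}

\smallskip\noindent\emph{Step 2: truncation.}
Let $N\ge1$. Lemma \ref{trunc} provides numbers $\lambda_m\in[2,2^N]$ and an admissible sequence $(\phi_m)$ such that
\[
\|\gD\phi_m\|_\infty\le C\lambda_m,\qquad\limsup_m\lambda_m\|\gD(\bar\chi_m-\phi_m)\|_1\le C/N,
\]
with $C$ independent of $N$. Put $U_m=S_m\bar\xi+\gD\phi_m$. By \eqref{oscbar}, $\limsup_m\lambda_m\|W_m-U_m\|_1\le C/N$.

Let $R>0$ and let $B$ be a measurable subset of $\{|\bar\xi|\le R\}$. On $B$ we have $|U_m|\le C(1+R)\lambda_m$, and therefore
\[
\La W_m\cdot U_m=\La U_m\cdot U_m+\La(W_m-U_m)\cdot U_m\ge-C(1+R)\lambda_m|W_m-U_m| .
\]
With \eqref{lim}, this gives $\int_B\bar Z\cdot\bar\xi\ge-C(1+R)/N$. Since $N$, $B$ and $R$ are arbitrary, $\bar Z\cdot\bar\xi\ge0$ a.e.\ in $\Om$.

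\smallskip\noindent\emph{Step 3: localization in time.}
For a.e.\ $x$, we have shown that
\[
\Big(\frac1{|I|}\int_I\one_{\cU_k}\frac Z{\sqrt r}\,dt\Big)\cdot\Big(\frac1{|I|}\int_I\one_{\cU_k}\xi\,dt\Big)\ge0
\]
for all intervals $I$ with rational endpoints. Shrinking $I$ to a common Lebesgue point of the two integrands yields $Z\cdot\xi\ge0$ a.e.\ on $\cU_k$. As $k$ is arbitrary, the proof is complete.
\end{proof}

\begin{prop}\label{equal}
For every $\kappa\ge0$, we have $v=w$.
\end{prop}

\begin{proof}
Only the case $\kappa=0$ remains. The field $\Sigma$ of \eqref{Sigma} equals $vw\,r^{-3/2}\xi$ on $\{vw>0\}$. It vanishes a.e.\ on the rest of $\{r>0\}$, because $\nabla v=0$ a.e.\ on $\{v=0\}$, and likewise for $w$. Thus $Z\cdot\Sigma\ge0$ by Proposition \ref{sign}. In view of Proposition \ref{compact}, Lemma \ref{comp} applies with $A=\La Y$ and $q=0$.
\end{proof}

\subsection{Identification of the limit and strong convergence}\label{ss:id}

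Write $u=v=w=r$. By Lemma \ref{struct},
\begin{equation}\label{YY}
Y=Y_u\ \text{ a.e.\ on }\{u>0\},\qquad\text{while}\quad Y_u=0\ \text{ a.e.\ on }\{u=0\}.
\end{equation}
Hence $\sqrt u\,\La Y=\La(\nabla u+u\nabla V)$. By Proposition \ref{compact}(iv) and (v), $u$ is a weak solution on every $(0,T)$. This settles the existence part of Theorem \ref{T1}.

\begin{proof}[Proof of Theorem \ref{T2}]
The argument above applies to any subsequence, and $u$ is unique. It therefore suffices to prove \eqref{c1}--\eqref{c3} along the subsequence of Proposition \ref{compact}.

\smallskip\noindent\emph{Step 1: uniform convergence.}
Set $u(\infty)=u_\infty$. By Theorem \ref{T1}, $u$ and $\E(u)$ are continuous on the compact interval $[0,\infty]$. So \eqref{c1} will follow if we show that, whenever $t_m\to t\in[0,\infty]$ along a subsequence,
\begin{equation}\label{seq}
\pi_iu_m(t_m)\to u(t)\ \text{ in }L^1(\Om)\quad(i=1,2),\qquad\E_m(t_m)\to\E(u(t)).
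\end{equation}
We claim that
\begin{equation}\label{claim}
\pi u_m(t_m)\wto u(t)\ \text{ in }L^1(\Om),\qquad\limsup_m\E_m(t_m)\le\E(u(t)).
\end{equation}
For $t<\infty$, the weak convergence is Proposition \ref{compact}(iii). Moreover, \eqref{dE}, weak lower semicontinuity, \eqref{YY} and \eqref{EE} give
\[
\limsup_m\E_m(t_m)\le\E(u_0)-\iint_{Q_t}\La Y\cdot Y\le\E(u_0)-\iint_{Q_t}\La Y_u\cdot Y_u=\E(u(t)).
\]
For $t=\infty$, the monotonicity of $\E_m$ gives $\limsup_m\E_m(t_m)\le\E(u(T))$ for every $T$. Hence $\limsup_m\E_m(t_m)\le\E(u_\infty)$. The sequence $\pi u_m(t_m)$ is relatively weakly compact. Each of its limit points has mass $\mu$ and energy at most $\E(u_\infty)$, so it equals $u_\infty$ by \eqref{min}. This proves \eqref{claim}.

The weak convergence implies that $\br{V_\T,u_m(t_m)}\to\int_\Om Vu(t)$. So Lemma \ref{visintin} turns \eqref{claim} into \eqref{seq}.

\smallskip\noindent\emph{Step 2: the dissipation.}
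Choose $t_m\to\infty$ such that $\int_{t_m}^\infty\|Y_m\|_2^2\to0$. By \eqref{dE}, \eqref{seq} and \eqref{EE},
\[
\limsup_m\iint_{Q_\infty}\La Y_m\cdot Y_m\le\E(u_0)-\E(u_\infty)=\iint_{Q_\infty}\La Y_u\cdot Y_u .
\]
Together with $Y_m\wto Y$ and \eqref{YY}, this forces $Y=Y_u$ and proves \eqref{c2}.

\smallskip\noindent\emph{Step 3: gradients and fluxes.}
The fluxes converge because $r_m\gD g_m=\sqrt{r_m}\,Y_m$, and both factors converge strongly in $L^2(Q_T)$. We also have
\[
X(u_m)=Y_m-\sqrt{r_m}\,\gD V_\T\to2\nabla\sqrt u\quad\text{in }L^2(Q_T)^2.
\]
By \eqref{mvt}, $2\gD\sqrt{u_m}=r_m^{-1/2}(\alpha_1P_1+\alpha_2P_2)X(u_m)$. The matrix in front of $X(u_m)$ is uniformly bounded. By \eqref{nodal}, it tends to the identity in measure on $\{u>0\}$. Since $\nabla\sqrt u=0$ a.e.\ on $\{u=0\}$, we obtain \eqref{c3}.
\end{proof}

\section{Error estimates}\label{s:err}

We work under the assumptions of Theorem \ref{T3}, and constants may now depend on $u$ and $T$. Set $\varepsilon=h+\dt$ and
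\[
g=\log u+V,\qquad F=u\La\nabla g,\qquad\gamma(t)=\|\nabla g(t)\|_\infty .
\]
The functions $F$ and $\partial_tu$ are Lipschitz continuous in $(x,t)$. At every time, $\partial_tu=\dv F$ in $\Om$ and $F\cdot\n=0$ on $\partial\Om$. We compare $u_\T^n$ with $\bar u^n=u(\cdot,t^n)_\T$ by means of
\[
\rho^n=u_\T^n/\bar u^n,\qquad\eta^n=\sqrt{\rho^n},\qquad\cH^n=\br{\bar u^n,H(\rho^n)},\qquad X^n=X(\rho^n).
\]
We have $\cH^0\le Ch^2$. The index $n\ge1$ is omitted when no confusion can arise. The masses $\int_\Om\pi_i\rho$ are bounded. Hence \eqref{hell}, \eqref{G2} and \eqref{posest} give
\begin{equation}\label{basic}
\begin{gathered}
\|\pi_i\eta-1\|_2+\|\pi_i\rho-1\|_1\le C\cH^{1/2},\qquad\big\||\eta-1|_\DD\big\|_2\le C(\cH^{1/2}+h\|X\|_2),\\
\big\|\sqrt{\rD(\rho)}\big\|_2\le C(1+h\|X\|_2).
\end{gathered}
\end{equation}

The next lemma is a variant of the discrete logarithmic Sobolev inequality of \cite{CCHK}.

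\begin{lem}\label{logsob}
For small $h$, we have $\cH^n\le C(\|X^n\|_2^2+h^2)$.
\end{lem}

\begin{proof}
Let $c_i\ge0$ be the mean of the lifting $\Pi_i\eta$ of Lemma \ref{lift}. By that lemma, the Sobolev--Poincar\'e inequality and \eqref{posest},
\[
\|\pi_i\eta-c_i\|_4\le C\|\Pi_i\eta-c_i\|_4\le C\|\gD\eta\|_2\le C\|X\|_2 .
\]
Mass is conserved on each mesh. So in the space $L^2(\Om;\pi_i\bar u\,dx)$, the norm of $\pi_i\eta$ is $\sqrt\mu$, while the norm of $1$ is $\sqrt\mu+O(h)$. It follows that $|c_i-1|\le C(\|X\|_2+h)$. Since $H(a^2)\le C(1+a)(a-1)^2$ for $a\ge0$, we conclude that
\[
\cH\le C\sum_i\|1+\pi_i\eta\|_2\,\|\pi_i\eta-1\|_4^2\le C(\|X\|_2^2+h^2).\qedhere
\]
\end{proof}

\begin{lem}\label{relent}
For small $h$, and for $n\ge1$ with $t^n\le T$,
\begin{equation}\label{gron}
\frac{\cH^n-\cH^{n-1}}{\dt_n}+c\big(\|X^n\|_2^2+\cH^n\big)\le C\gamma(t^n)^2\,\cH^n+C\varepsilon^2 .
\end{equation}
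\end{lem}

\begin{proof}
The function $(a,b)\mapsto bH(a/b)$ is convex, with gradient $(\log(a/b),1-a/b)$. Therefore
\[
\frac{\cH^n-\cH^{n-1}}{\dt_n}\le\br{\frac{u_\T^n-u_\T^{n-1}}{\dt_n},\log\rho}+\br{\frac{\bar u^n-\bar u^{n-1}}{\dt_n},1-\rho}=:T_1+T_2 .
\]
Below, $u$, $g$, $F$ and $\gamma$ are evaluated at $t^n$.

For $T_1$, use \eqref{scheme} with $\psi=\log\rho$. We have $g_\T^n=\log\rho+g(\cdot,t^n)_\T$. On each diamond, $\rD(u_\T^n)=\rD(\rho)(u+O(h))$ and $\gD g(\cdot,t^n)_\T=\nabla g+O(h)$. Hence
\[
T_1\le-c\|X\|_2^2-\int_\Om\rD(\rho)\,F\cdot\gD\log\rho+Ch\big\|\sqrt{\rD(\rho)}\big\|_2\|X\|_2 .
\]

For $T_2$, note that on each nondegenerate cell $M$, the quotient $(\bar u_M^n-\bar u_M^{n-1})/\dt_n$ differs by $O(\varepsilon)$ from the mean of $\dv F$ over $M$. By \eqref{Green}, \eqref{posest} and \eqref{basic},
\[
T_2\le\int_\Om F\cdot\gD\rho+Ch\big\|\sqrt{\rD(\rho)}\big\|_2\|X\|_2+C\varepsilon\cH^{1/2}.
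\]

It remains to compare the two integrals. By \eqref{mvt},
\[
\gD\rho-\rD(\rho)\gD\log\rho=\sum_i\big(b_i-\rD(\rho)\big)P_i\gD\log\rho .
\]
The numbers $b_i$ and $\rD(\rho)$ lie between the extreme values of $\rho$ on the diamond. These values differ by at most $8\sqrt{\rD(\rho)}\,|\eta-1|_\DD$. Thus
\[
\Big|\int_\Om F\cdot\big(\gD\rho-\rD(\rho)\gD\log\rho\big)\Big|\le C\gamma\,\big\||\eta-1|_\DD\big\|_2\|X\|_2 .
\]
Collecting the terms and using \eqref{basic} and Lemma \ref{logsob}, we get
\[
T_1+T_2\le-c\|X\|_2^2+C\gamma\,\cH^{1/2}\|X\|_2+Ch\|X\|_2^2+C\varepsilon(\|X\|_2+h).
\]
For small $h$, Young's inequality and a second use of Lemma \ref{logsob} give \eqref{gron}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The function $\gamma$ is bounded. For small $\dt$, \eqref{gron} and the discrete Gronwall lemma therefore give $\cH^n\le C\varepsilon^2$ on any bounded time interval.

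Suppose that $T=\infty$. The functions $g(t)$ are bounded in $W^{2,\infty}(\Om)$, so they are relatively compact in $C^1(\overline\Om)$. By Theorem \ref{T1}, they tend to a constant as $t\to\infty$. Hence $\gamma(t)\to0$, and there is $T_0$, independent of the discretization, such that the coefficient $C\gamma(t^n)^2$ in \eqref{gron} is at most $c/2$ for $t^n>T_0$. For such $n$, \eqref{gron} gives $\cH^n\le\max(\cH^{n-1},2C\varepsilon^2/c)$.

In all cases, $\cH^n\le C\varepsilon^2$ for $t^n\le T$. Summing \eqref{gron}, we also obtain
\[
\sum_{j=1}^n\dt_j\|X^j\|_2^2\le C(1+t^n)\varepsilon^2 .
\]
Now write $\sqrt{u_\T^n}=\sqrt{\bar u^n}+(\eta^n-1)\sqrt{\bar u^n}$. Since $\sqrt u\in W^{2,\infty}(Q_T)$, we deduce from \eqref{basic} and \eqref{G3} that, for $t\in(t^{n-1},t^n]$,
\begin{align*}
\big\|\sqrt{\pi_iu_\T^n}-\sqrt{u(t)}\big\|_2&\le C\big(\varepsilon+(\cH^n)^{1/2}\big),\\
\big\|\gD\sqrt{u_\T^n}-\nabla\sqrt{u(t)}\big\|_2&\le C\big(\varepsilon+(\cH^n)^{1/2}+\|X^n\|_2\big).
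\end{align*}
The first bound also holds for $n=0$ and $t=0$. Both estimates of the theorem follow.
\end{proof}

\appendix
\section{A discrete Lipschitz truncation}

We first connect $\R^\T$ with pairs of Sobolev functions. In what follows, nodes of type $1$ are the primal nodes and nodes of type $2$ are the dual nodes. The operator $\cI$ is a variant of the interpolant of Scott and Zhang \cite{SZ}.

\begin{lem}\label{lift}
There are linear maps $\Pi=(\Pi_1,\Pi_2):\R^\T\to W^{1,\infty}(\Om)^2$ and $\cI:W^{1,1}(\Om)^2\to\R^\T$ with the following properties, for $1\le p\le\infty$.
\begin{enumerate}[(i)]
\item $\cI\Pi\phi=\phi$, and $\Pi_i$ preserves constants and nonnegativity.
\item $c\|\pi_i\phi\|_p\le\|\Pi_i\phi\|_p\le C\||\phi|_\DD\|_p$ and $\|\nabla\Pi_i\phi\|_p\le C\|\gD\phi\|_p$.
\item $\|\gD\cI\Phi\|_p\le C\|\nabla\Phi\|_p$ and $\||\cI\Phi|_\DD\|_p\le C\|\Phi\|_p$.
\item For fixed $\Phi=(\Phi_1,\Phi_2)\in H^1(\Om)^2$, as $h\to0$,
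\[
\|\pi_i\cI\Phi-\Phi_i\|_2\to0,\qquad\|\gD\cI\Phi-P_1\nabla\Phi_1-P_2\nabla\Phi_2\|_2\to0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Since $\mathcal S$ is shape regular, each diamond touches a bounded number of diamonds, all of comparable size.

Let $\Pi_i\phi$ be continuous and affine on each triangle of $\mathcal S$, with the value $\phi_M$ at each node $x_M$ of type $i$. At any other vertex of $\mathcal S$, give it the value of $\phi$ at an adjacent node of type $i$, chosen once and for all. On a triangle $\tau$, its three vertex values are values of $\phi$ at nodes of type $i$. These nodes are joined by a bounded number of diagonals of diamonds touching $\tau$. So \eqref{G1} bounds $|\nabla\Pi_i\phi|$ on $\tau$ by $C$ times the maximum of $|\gD\phi|$ on these diamonds. Moreover, the value of $\pi_i\phi$ on $\tau$ is one of the three vertex values. This proves (ii).

For each node $x_M$ of type $i$, choose a triangle $\tau_M\in\mathcal S$ with vertex $x_M$. Define $(\cI\Phi)_M$ as the value at $x_M$ of the $L^2(\tau_M)$ projection of $\Phi_i$ onto affine functions. Then (i) holds. By scaling,
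\[
|(\cI\Phi)_M-b|\le\frac C{\m_{\tau_M}}\int_{\tau_M}|\Phi_i-b|\qquad\forall b\in\R .
\]
With $b=0$, this gives the second bound in (iii). Let $\omega_\D$ be the union of the triangles touching $\D$, and take for $b$ the mean of $\Phi_i$ on $\omega_\D$. Poincar\'e's inequality on $\omega_\D$ and \eqref{G1} give $|\gD\cI\Phi|\le C\m_{\omega_\D}^{-1}\int_{\omega_\D}|\nabla\Phi|$ on $\D$. This proves the first bound.

If $\Phi$ is smooth, then $(\cI\Phi)_M=\Phi_i(x_M)+O(d_\D^2)$ at the vertices of $\D$, and (iv) follows. The general case follows by density and (iii).
\end{proof}

The last lemma transfers the truncation of \cite{AF,DMS} to DDFV meshes.

\begin{lem}\label{trunc}
Let $\chi_m\in\R^{\T_m}$ satisfy $\|\gD\chi_m\|_2\le1$ and $\||\chi_m|_\DD\|_2\to0$. For each integer $N\ge1$ there are $\lambda_m\in[2,2^N]$ and $\phi_m\in\R^{\T_m}$ such that
\[
\max_M|\phi_{m,M}|\to0,\qquad\|\gD\phi_m\|_\infty\le C\lambda_m,\qquad\limsup_m\lambda_m\|\gD(\chi_m-\phi_m)\|_1\le\frac CN ,
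\]
where $C$ depends only on $\Om$ and $\theta^\star$. By scaling, the same holds if $\|\gD\chi_m\|_2$ is merely bounded, with $C$ depending also on the bound.
\end{lem}

\begin{proof}
By Lemma \ref{lift}, $\Phi_m=\Pi\chi_m$ is bounded in $H^1(\Om)^2$, and $\delta_m:=\|\Phi_m\|_2^{1/2}\to0$. Extend $\Phi_m$ to a bounded sequence in $H^1(\R^2)^2$, and let $\mathcal M_m$ be the Hardy--Littlewood maximal function of $|\nabla\Phi_m|$. We use three classical facts: $\|\mathcal M_m\|_{L^2(\R^2)}\le C$, $|\nabla\Phi_m|\le\mathcal M_m$ a.e., and, for $x,y$ outside a null set,
\[
|\Phi_m(x)-\Phi_m(y)|\le C|x-y|\big(\mathcal M_m(x)+\mathcal M_m(y)\big).
\]
Since $\sum_{j=1}^N2^j\one_{\{\mathcal M_m>2^j\}}\le2\mathcal M_m$, there is $\lambda_m\in\{2,4,\dots,2^N\}$ with
\[
\lambda_m\int_{\{\mathcal M_m>\lambda_m\}}\mathcal M_m\le\frac CN .
\]
Up to a null set, $\Phi_m$ is $C\lambda_m$-Lipschitz on $\{\mathcal M_m\le\lambda_m\}$. Extend each component from this set to $\R^2$ with the same Lipschitz constant, and truncate it at the levels $\pm\delta_m$. Call the result $\Psi_m$.

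We have $\Psi_m=\Phi_m$, and hence $\nabla\Psi_m=\nabla\Phi_m$, a.e.\ on $\{\mathcal M_m\le\lambda_m\}\cap\{|\Phi_m|\le\delta_m\}$. The set $\Om\cap\{|\Phi_m|>\delta_m\}$ has measure at most $\delta_m^2$. Consequently
\[
\lambda_m\|\nabla(\Phi_m-\Psi_m)\|_1\le C\lambda_m\int_{\{\mathcal M_m>\lambda_m\}}\mathcal M_m+C\lambda_m^2\delta_m^2\le\frac CN+C4^N\delta_m^2 .
\]
Set $\phi_m=\cI\Psi_m$. Then $\chi_m-\phi_m=\cI(\Phi_m-\Psi_m)$, and the three assertions follow from Lemma \ref{lift}(iii) with $p=\infty$ and $p=1$.
\end{proof}

\end{document}
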